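# Peel, then run Christofides: a short proof of the 3/2 bound for multi-depot TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deppert, Kaul and Mnich gave a randomized $(3/2+\varepsilon)$-approximation for metric TSP with $d$ depots that runs in time $(1/\varepsilon)^{O(d\log d)}n^{O(1)}$. We give a one-page proof of a stronger statement: there is a deterministic $3/2$-approximation that runs in time $O((d+1)^d n^5)$. The algorithm guesses one step length per depot, removes the cities reachable from each depot in turn, and runs the Christofides–Serdyukov algorithm on each removed set. The only outside results used are the classical algorithms for minimum spanning trees and minimum-weight perfect matchings.

## 1. Introduction

Let $V$ be a set of $n$ cities with a metric $w$, where zero distances are allowed. Let $D\subseteq V$ be a set of $d\ge1$ depots. A *tour* is a multiset of edges on $V$ in which every degree is even and every connected component contains a depot. Let $\mathrm{OPT}$ be the minimum weight of a tour.

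Shortcutting Euler walks turns any tour, at no extra cost, into $d$ vertex-disjoint cycles that cover $V$ and contain exactly one depot each. Here a cycle may be a single depot or a doubled edge. We use the two descriptions interchangeably.

The main theorem of Deppert, Kaul and Mnich is the following.

**Theorem A** [3, Theorem 1]. *Given $\varepsilon>0$, a randomized algorithm computes in time $(1/\varepsilon)^{O(d\log d)}n^{O(1)}$ a tour that, with constant probability, has weight at most $(3/2+\varepsilon)\mathrm{OPT}$.*

### Previous results

In the table, $\alpha$ is the ratio of any polynomial-time approximation algorithm for metric TSP.

| Authors | Ratio | Time |
|---|---|---|
| Rathinam, Sengupta, Darbha [7] | $2$ | polynomial |
| Xu, Xu, Rodrigues [11] | $2-1/d$ for $d\ge2$ | polynomial |
| Zhao, Liu, Xiao [12] | $1+1/\sqrt2$ | polynomial |
| Xu, Rodrigues [10] | $3/2$ | $n^{O(d)}$ |
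| Traub, Vygen, Zenklusen [9] | $\alpha+\varepsilon$ | $n^{O_\varepsilon(d)}$ |
| Deppert, Kaul, Mnich [3] | $3/2+\varepsilon$, randomized | $(1/\varepsilon)^{O(d\log d)}n^{O(1)}$ |
| Zhao, Su, Xiao [13] | $\alpha+\varepsilon$ | $2^{O(d/\varepsilon)}n^{O(1)}$ |

We know of two earlier routes to Theorem A. Each rests on a substantial outside theorem.

1. The proof in [3] develops the forest-exchange and parity arguments of [10] and reduces the problem to the Rural Postperson Problem. It then rounds the weights and applies the randomized algebraic algorithm of Gutin, Wahlström and Yeo [4].

2. The reduction in [13] is short. With $\alpha=3/2$, however, its running time is exponential in $1/\varepsilon$, whereas that of Theorem A is polynomial in $1/\varepsilon$ for fixed $d$. It does imply Theorem A when combined with the theorem of Karlin, Klein and Oveis Gharan [5] that one can take $\alpha=3/2-10^{-36}$. Setting $\varepsilon=10^{-36}$ then gives a deterministic $3/2$-approximation in time $2^{O(d)}n^{O(1)}$, with a constant of order $10^{36}$ in the exponent.

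### What is new

We give a direct, elementary proof of the following theorem.

**Theorem 1.** *A deterministic algorithm computes a tour of weight at most $\frac32\mathrm{OPT}$ in time $O((d+1)^d\,n^5)$.*

Theorem 1 implies Theorem A. For $\varepsilon\le1/2$ we have $(d+1)^d\le(1/\varepsilon)^{d\log_2(d+1)}$. For $\varepsilon>1/2$ the polynomial-time $2$-approximation recalled in Section 2 suffices.

The existence of a deterministic fixed-parameter $3/2$-approximation already follows from [13] and [5], as explained above. Our contributions are the algorithm, its explicit running time and its proof. The proof has a single lemma. It uses no forest exchanges, no Rural Postperson algorithm and no TSP approximation below $3/2$.

**Idea and credit.** Deleting the longest edge of each optimal cycle leaves a forest, so each cycle saves its longest edge in the forest bound. This saving pays for attaching the cycle to a nearby cycle in the matching bound. If there is no nearby cycle, a graph search from the depot finds the cycle's cities.

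Several ingredients have precedents. Bounding the matching by adding doubled edges to the optimum is due to Xu and Rodrigues [10]. Paying for those edges with savings in the forest appears for graphic metrics in [3, Section 6] and [2], and in a weighted form in [12]. Connected components under a single distance threshold are used in [13]. The new step is to give each depot its own threshold, matched to the longest edge of its cycle, and to remove components in increasing order of threshold.

## 2. The algorithm

### The Christofides–Serdyukov step

We recall the classical construction [1, 8] in its multi-depot form [7, 11]. Let $S\subseteq V$ contain a depot. A *rooted forest* of $S$ is a forest with vertex set $S$ that has exactly one depot in each tree.

- Let $F_S$ be a minimum-weight rooted forest of $S$. To find it, identify the depots of $S$ into one vertex and compute a minimum spanning tree.
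- Let $M_S$ be a minimum-weight perfect matching on the odd-degree vertices of $F_S$.

Both can be computed in time $O(|S|^3)$ [6]. Their multiset union $F_S+M_S$ is a tour of $S$. Moreover,

$$
w(M_S)\le \tfrac12\, w(W)\qquad\text{for every closed walk $W$ that visits all of $S$.}\tag{1}
$$

To see this, shortcut $W$ to a cycle on the odd-degree vertices of $F_S$. Their number is even, so the edges of this cycle split into two perfect matchings.

Doubling $F_V$ gives the usual $2$-approximation, because an optimal tour contains a rooted forest of $V$.

### Peeling

Fix an order on $D$ for breaking ties. The following procedure takes a set $R\subseteq D$ and a threshold $t_r\ge0$ for each $r\in R$.

> **Peel$(R,t)$.**
>
> 1. Set $U:=V$.
> 2. For each $r\in R$, in order of increasing $t_r$:
>    - If $r\notin U$, fail.
>    - Let $S$ be the set of cities reachable from $r$, within $U$, by steps of length at most $t_r$.
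>    - Call $S$ a *part* and remove it from $U$.
> 3. If $U\neq\emptyset$, fail. Otherwise return the union of $F_S+M_S$ over all parts $S$.

Peel takes time $O(n^3)$. If it does not fail, the parts partition $V$ and each contains a depot, so the output is a tour.

> **Algorithm.** Run Peel$(R,t)$ for every $L\in\{w(u,v):u,v\in V\}$, every $R\subseteq D$ and every $t:R\to\{L/d,\,2L/d,\,\dots,\,L\}$. Return the lightest tour found.

## 3. The proof

Fix an optimal tour consisting of vertex-disjoint cycles $C_r$ for $r\in D$, where $C_r$ contains $r$. Let $\ell_r$ be the length of a longest edge of $C_r$, with $\ell_r=0$ if $C_r$ has no edges.

**Lemma 2.** *Suppose that $t_r\ge\ell_r$ for all $r\in D$. Then for some $R\subseteq D$, the procedure $\mathrm{Peel}(R,t|_R)$ returns a tour of weight at most*

$$
\tfrac32\,\mathrm{OPT}+\sum_{r\in D}(t_r-\ell_r)-\max_{r\in D}t_r .
$$

*Proof.* Name the depots $1,\dots,d$ so that $t_1\le\dots\le t_d$, breaking ties as Peel does.

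**Choosing $R$.** We maintain a family of vertex-disjoint closed walks $W_i$ that cover $V$ and satisfy

$$
W_i\text{ visits depot }i\text{, and all its edges have length at most }t_i.\tag{$*$}
$$

Start with $W_i=C_i$ for all $i$ and with $R=\emptyset$. For $i=1,\dots,d$ in turn, do one of the following.

- *Merge.* If some edge $e$ of length at most $t_i$ joins $W_i$ to a walk $W_j$ with $j>i$, extend $W_j$ by a detour along $e$, around $W_i$ and back along $e$. Then discard $W_i$. Since $t_i\le t_j$, this preserves $(*)$. The total weight of the walks grows by at most $2t_i$.
- *Keep.* Otherwise add $i$ to $R$. No later step changes $W_i$.

Step $d$ cannot be a merge. So at the end the vertex sets $S_i$ of the kept walks partition $V$, and

$$
\sum_{i\in R}w(W_i)\le \mathrm{OPT}+2\sum_{i<d}t_i.\tag{2}
$$

**Peel finds exactly the sets $S_i$.** Let $i\in R$, and assume inductively that Peel has so far removed the sets $S_k$ with $k\in R$ and $k<i$. Then $U$ consists of the vertices of $W_i,\dots,W_d$ as these walks stood at step $i$. By $(*)$, all of $W_i$ is reachable from depot $i$ within $U$ by steps of length at most $t_i$. Because $W_i$ was kept, no such step leads from $W_i$ to the rest of $U$. Hence Peel removes exactly $S_i$. In particular, it does not fail.

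**The weight.** Each $S_i$ is a union of vertex sets of optimal cycles. Deleting a longest edge from each of these cycles that has an edge leaves a rooted forest of $S_i$. Therefore

$$
\sum_{i\in R}w(F_{S_i})\le \mathrm{OPT}-\sum_{i=1}^d\ell_i .
$$

By (1) and (2),

$$
\sum_{i\in R}w(M_{S_i})\le \tfrac12\,\mathrm{OPT}+\sum_{i=1}^d t_i-t_d .
$$

Adding the two inequalities proves the lemma. $\square$

**Proof of Theorem 1.** Let $L=\max_r\ell_r$, which is one of the values that the algorithm tries. For each $r\in D$, let $t_r$ be the least element of $\{L/d,2L/d,\dots,L\}$ that is at least $\ell_r$. Then

$$
\sum_{r\in D}(t_r-\ell_r)\le d\cdot\frac Ld=L=\max_{r\in D}t_r .
$$

By Lemma 2, one of the algorithm's calls to Peel returns a tour of weight at most $\frac32\mathrm{OPT}$.

There are at most $n^2$ values of $L$. For each value there are at most $(d+1)^d$ pairs $(R,t)$, since each depot is either left out of $R$ or given one of $d$ thresholds. Each call takes time $O(n^3)$. $\square$

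This completes the proof of Theorem 1, and hence of Theorem A.

## 4. A single-exponential variant

This section is not needed for Theorem A. With a different grid of thresholds, the same lemma removes the factor $\log d$ from the exponent in that theorem.

**Corollary 3.** *For $0<\varepsilon\le1$, a deterministic algorithm computes a tour of weight at most $(3/2+\varepsilon)\mathrm{OPT}$ in time $O((17/\varepsilon)^d\,n^3)$.*

*Proof.* Let $B=w(F_V)$. If $B=0$, return $F_V$ doubled. Otherwise put $\delta=\varepsilon B/d$ and $N=\lfloor d/\varepsilon\rfloor+d$. For every vector $k\in\mathbb Z_{\ge0}^D$ with $\sum_r k_r\le N$ and every $R\subseteq D$, run Peel with thresholds $t_r=k_r\delta$. Return the lightest tour found.

Deleting longest edges as above shows that $B\le\mathrm{OPT}-\sum_r\ell_r$. Doubling $F_V$ shows that $\mathrm{OPT}\le2B$. Hence $\sum_r\ell_r\le B$, so the vector $k_r=\lceil\ell_r/\delta\rceil$ is among those tried. For this vector we have $t_r\ge\ell_r$ for all $r$, and

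$$
\sum_r(t_r-\ell_r)\le d\delta=\varepsilon B\le\varepsilon\,\mathrm{OPT}.
$$

Lemma 2 now gives the claimed ratio. The number of calls to Peel is

$$
2^d\binom{N+d}{d}\le\bigl(2e\,(1/\varepsilon+2)\bigr)^d\le(17/\varepsilon)^d. \qquad\square
$$

## References

[1] N. Christofides. *Worst-case analysis of a new heuristic for the travelling salesman problem.* Report 388, Graduate School of Industrial Administration, Carnegie Mellon University, 1976.

[2] N. Dahlmeier, R. Luqué, P. Pabst and L. Vargas Koch. *Approximation algorithms for Graphic Multi-Depot TSP and Graphic Multi-Path TSP.* arXiv:2610.16893, 2026.

[3] M. Deppert, M. Kaul and M. Mnich. *A $(3/2+\varepsilon)$-approximation for Multiple TSP with a variable number of depots.* ESA 2023, LIPIcs 274, 39:1–39:15. arXiv:2307.07180.

[4] G. Gutin, M. Wahlström and A. Yeo. *Rural Postman parameterized by the number of components of required edges.* Journal of Computer and System Sciences 83, 2017.

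[5] A. R. Karlin, N. Klein and S. Oveis Gharan. *A (slightly) improved approximation algorithm for metric TSP*, STOC 2021; and *A deterministic better-than-3/2 approximation algorithm for metric TSP*, IPCO 2023.

[6] E. L. Lawler. *Combinatorial Optimization: Networks and Matroids.* Holt, Rinehart and Winston, 1976.

[7] S. Rathinam, R. Sengupta and S. Darbha. *A resource allocation algorithm for multivehicle systems with nonholonomic constraints.* IEEE Transactions on Automation Science and Engineering 4, 2007.

[8] A. I. Serdyukov. *On some extremal walks in graphs* (in Russian). Upravlyaemye Sistemy 17, 1978.

[9] V. Traub, J. Vygen and R. Zenklusen. *Reducing Path TSP to TSP.* STOC 2020.

[10] Z. Xu and B. Rodrigues. *A 3/2-approximation algorithm for the multiple TSP with a fixed number of depots.* INFORMS Journal on Computing 27, 2015.

[11] Z. Xu, L. Xu and B. Rodrigues. *An analysis of the extended Christofides heuristic for the $k$-depot TSP.* Operations Research Letters 39, 218–223, 2011.

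[12] J. Zhao, Y. Liu and M. Xiao. *A $(1+1/\sqrt2)$-approximation for the multiple-depot traveling salesman problem.* arXiv:2609.19537, 2026.

[13] J. Zhao, Y. Su and M. Xiao. *Improved approximation algorithms for the multiple-depot split delivery vehicle routing problem.* arXiv:2601.01841, 2026.
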